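# Splendid equivalences for blocks of $p$-nilpotent groups without Galois descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short common proof of the two main theorems of Boltje and Yılmaz on blocks of $p$-nilpotent groups over $\mathbb F_p$, and of Miller's strengthening of the second. The equivalence is written down directly over $\mathbb F_p$, by twisting a Morita bimodule with a product of invertible two-term complexes. One further lemma removes the hypothesis on fields of definition from the first theorem.

## 1. Introduction

Let $k=\mathbb F_p$. Let $G$ be a finite $p$-nilpotent group, $N=O_{p'}(G)$, and $b$ a block idempotent of $kG$. If $Q$ is a defect group of $b$, the Brauer correspondent of $b$ is the block $c=\mathrm{Br}_Q(b)$ of $kH$, where $H=N_G(Q)$.

A *splendid Rickard equivalence* between them is a bounded complex $Z$ of $(kGb,kHc)$-bimodules whose terms are relatively $\Delta Q$-projective $p$-permutation modules, with homotopy equivalences of complexes of bimodules
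$$Z\otimes_{kH}Z^*\simeq kGb,\qquad Z^*\otimes_{kG}Z\simeq kHc .$$
Taking alternating sums of terms shows that $\sum_i(-1)^i[Z_i]$ is then a $p$-permutation equivalence.

### Known results

Rickard [R] constructed such equivalences over splitting fields, using endosplit $p$-permutation resolutions. Kessar and Linckelmann [KL] raised the question over arbitrary fields.

Let $F$ be a finite splitting field for the subgroups of $G$. Choose blocks $\beta$ of $FG$ and $\varepsilon$ of $FN$ with $\beta b=\beta$ and $\varepsilon\beta=\varepsilon$. Write $k[\beta]$ and $k[\varepsilon]$ for the fields generated by their coefficients. The two main results of Boltje and Yılmaz [BY] are the following.

**Theorem A.** *If $p$ is odd or $Q$ is abelian, and $k[\beta]=k[\varepsilon]$, then $kGb$ and $kHc$ are splendidly Rickard equivalent.*

**Theorem B.** *If $G$ has abelian Sylow $p$-subgroups, then $kGb$ and $kHc$ are $p$-permutation equivalent.*

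Miller [M1] obtained a splendid Rickard equivalence in Theorem B by adding a descent theorem for complexes to the stabilizer computations of [BY]. In [M2] he developed descent for endosplit resolutions and treated certain blocks of $p$-solvable groups.

Huang [H] proved that, over a splitting field, a Morita equivalence yields a splendid Rickard equivalence if it has an endopermutation source whose class is generated by relative syzygies. Du and Huang [DH, §8] pass from Morita to splendid equivalences over arbitrary fields, given a fusion-stable endosplit resolution of the source.

### What is new

All these proofs resolve an endopermutation module by $p$-permutation modules. We instead tensor with a complex $J$ satisfying $J\otimes J^*\simeq k$, **whose terms need not be $p$-permutation modules**. The equivalence is
$$Z=\mathrm{Ind}_E^{G\times H}\bigl(\mathrm{Hom}_K(U,V)\otimes_kJ\bigr),$$
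in notation introduced below. It is a Rickard equivalence because $J$ is invertible, and it is defined over $k$ from the start.

Sections 2–4 prove Theorems A and B, the latter in Miller's stronger form. They use no descent theorem for modules, complexes or equivalences. They also avoid endosplit resolutions, the extraction of summands of complexes, Rickard's theorem, source algebras and fusion systems.

Section 5, which is not needed for Theorems A and B, proves a statement containing both. I have not found it in the literature in this generality.

**Theorem 1.** *If $p$ is odd or $Q$ is abelian, then $kGb$ and $kHc$ are splendidly Rickard equivalent.*

### Conventions and external input

Modules are finite-dimensional. Unmarked tensor products and duals are over $k$, and $W'\mid W$ means that $W'$ is isomorphic to a direct summand of $W$. For a finite set $X$ with a group action, $\Omega(X)$ is the kernel of the augmentation $kX\to k$.

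A *syzygy product* for a $p$-group $P$ is a tensor product of modules $\Omega(P/T)$ and $\Omega(P/T)^*$ with $T<P$. Repeated factors and the empty product are allowed.

Apart from textbook facts, Sections 2–4 use one result, which [BY] also uses. It is due to Dade [D] for abelian groups and to Bouc [B2] for odd $p$; see also [T].

**Generation theorem.** *Let $Q$ be a finite $p$-group, with $p$ odd or $Q$ abelian, and let $K$ be a field of characteristic $p$. The Dade group $D_K(Q)$ is generated by the classes of the modules $K\otimes\Omega(Q/T)$, $T<Q$.*

Recall that addition in $D_K(Q)$ is the tensor product, negation is duality, and modules of class zero are permutation modules. Thus, if $\mathrm{End}_K(V)$ is a permutation $KQ$-module and $p\nmid\dim_KV$, the theorem gives a syzygy product $\Theta_0$ for $Q$ such that $V\otimes\Theta_0$ is a permutation module over $K$, and hence over $k$.

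We also recall that direct summands of permutation modules of a $p$-group are permutation modules.

## 2. An invertible complex

For modules of a $p$-group $P$, write $W'\preceq W$ if $W'\mid W\otimes\Pi$ for some permutation module $\Pi$. This relation is compatible with tensor products, duals and restriction. The modules $\preceq W$ are closed under direct sums.

**Lemma 2.** *Let $P$ be a finite $p$-group.*

(a) *If $X=P/T$ with $T<P$, then $kX\preceq\Omega(X)$.*

(b) *For each syzygy product $\Theta$ for $P$, there is a bounded complex $J$ of $kP$-modules with $J\otimes J^*\simeq k$ and $J_i\preceq\Theta$ for all $i$.*

*Proof.* Put $\Omega=\Omega(X)$. The elements
$$(y-x)\otimes x\quad(x,y\in X,\ y\ne x),\qquad x\otimes x\quad(x\in X)\tag{1}$$
form a basis of $kX\otimes kX$. Each of the two families is permuted by $P$, and the first is a basis of $\Omega\otimes kX$.

(a) Choose $g\in N_P(T)\setminus T$. The basis element $(gT-T)\otimes T$ has stabilizer $T$, so $kX\mid\Omega\otimes kX$.

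(b) By taking duals and tensor products, it suffices to treat $\Theta=\Omega$. Let
$$J=(\Omega\hookrightarrow kX),$$
in degrees $1$ and $0$. Its terms are $\preceq\Omega$ by (a), and its homology is $k$ in degree $0$. After identifying $(kX)^*$ with $kX$, the complex $J\otimes J^*$ is
$$\Omega\otimes kX\longrightarrow(kX\otimes kX)\oplus(\Omega\otimes\Omega^*)\longrightarrow kX\otimes\Omega^* .$$
The first map is split injective, because its component $\Omega\otimes kX\to kX\otimes kX$ splits by (1). Dually, the second map is split surjective. So the complex is homotopy equivalent to its homology, which is $k$ by the Künneth formula. ∎

## 3. The two blocks

Block idempotents are supported on $p'$-elements. Hence the blocks of $kG$ are the $G$-orbit sums of blocks of $kN$, and likewise over $F$.

Let $e$ be a block of $kN$ with orbit sum $b$. Its stabilizer in $G$ has the form $N\rtimes R$ for a $p$-group $R$. By Wedderburn's theorems,
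$$A:=kNe=\mathrm{End}_K(V),$$
where $K=Z(A)$ is a finite field and $V$ is the simple $A$-module. The group $R$ acts on $K$ by conjugation. We now *define*
$$Q=C_R(K),\quad H=N_G(Q),\quad M=C_N(Q),\quad f=\mathrm{Br}_Q(e),\quad B=kMf.$$
Then $Q\trianglelefteq R$, $M=H\cap N$ and $H\cap NR=MR$.

The next lemma shows that this notation agrees with the introduction. Over a splitting field its contents are classical; part (b) is the description of the Glauberman correspondence by the Brauer map [A].

**Lemma 3.**

(a) *There is a $k$-linear action of $R$ on $V$ with $r(av)={}^ra\cdot r(v)$ for $a\in A$. Moreover, $\mathrm{End}_K(V)$ is a permutation $KQ$-module and $p\nmid\dim_KV$.*

(b) *The map $\mathrm{Br}_Q$ gives an $R$-equivariant isomorphism $K\cong Z(B)$. Thus $B=\mathrm{End}_K(U)$ for a simple $B$-module $U$. The group $R$ acts on $U$ as in (a), with $Q$ acting trivially.*

(c) *The group $Q$ is a defect group of $b$, and $c=\mathrm{Br}_Q(b)$ is the orthogonal sum $\sum_{h\in H/MR}{}^hf$.*

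*Proof.* (a) Consider the group of pairs $(r,\phi)\in R\times\mathrm{GL}_k(V)$ with $\phi(av)={}^ra\,\phi(v)$ for all $a$ and $v$. It maps onto $R$, since $V$ is the only simple $A$-module. The kernel is the $p'$-group $K^\times$. A Sylow $p$-subgroup therefore maps isomorphically onto $R$ and gives the action.

The subgroup $Q$ acts $K$-linearly. Since $K/k$ is separable, we have $A\mid K\otimes A\mid KN$ as $KQ$-modules, with $Q$ acting by conjugation. So $A$ is a permutation $KQ$-module.

Averaging the $N$-conjugates of an element of $\mathrm{End}_K(V)$ of trace $1$ gives a scalar of trace $1$. Hence $p\nmid\dim_KV$.

(b) If $f=0$, then $e$ is a sum of relative traces $\mathrm{Tr}_T^Q(a)$ with $T<Q$ and $a\in A^T$. These have trace $0$ on the $K$-space $V$, contradicting (a). So $f\neq0$.

If $x,y\in M$ are conjugate in $N$, then $\{n\in N:{}^nx=y\}$ is a $Q$-set of size prime to $p$. It has a fixed point, so $x$ and $y$ are conjugate in $M$. Thus $\mathrm{Br}_Q$ sends the $N$-class sum of $x$ to its $M$-class sum, and so maps $Z(kN)^Q$ onto $Z(kM)$.

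Multiplying by $e$ gives a surjection $K\to Z(B)$. It is injective because $K$ is a field, and equivariant because $R$ normalizes $Q$. The semisimple algebra $B$ is therefore simple with centre $K$, and the construction in (a) applies to $U$. Since $Q$ centralizes $B$, it acts on $U$ through $K^\times$, hence trivially.

(c) A $p$-subgroup $P\le G$ permutes the summands ${}^ge$ of $b$, and $\mathrm{Br}_P$ kills the sums over nontrivial orbits. Suppose $P$ fixes ${}^ge$ but acts on the field ${}^gK$ with kernel $P_0<P$. Surjectivity of the field trace gives ${}^ge\in\mathrm{Tr}_{P_0}^P({}^gK)$, so this summand is killed too.

Only the summands with $g^{-1}Pg\le NQ$ remain. Hence $\mathrm{Br}_P(b)\ne0$ forces $P$ to be conjugate to a subgroup of $Q$. For $P=Q$, Sylow's theorem in $NQ$ shows that the remaining summands are those with $g\in HN$. Therefore
$$\mathrm{Br}_Q(b)=\sum_{h\in H/MR}\mathrm{Br}_Q({}^he)=\sum_{h\in H/MR}{}^hf .$$
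This is a sum of nonzero orthogonal idempotents, so $Q$ is a defect group. ∎

## 4. The equivalence

**Proposition 4.** *Suppose that*

$(*)$ *there is a syzygy product $\Theta$ for $R$ such that $V\otimes\Theta$ is a permutation $kQ$-module.*

*Then $kGb$ and $kHc$ are splendidly Rickard equivalent.*

*Proof.* Call an $(A,B)$-bimodule $W$ *equivariant* if $R$ acts on it with ${}^r(awa')={}^ra\,{}^rw\,{}^ra'$ for $a\in A$ and $a'\in B$. Use the same term for the other pairs of these algebras. Such a $W$ is a module for
$$E=(N\times M)\Delta R\le G\times H,\qquad (nr,mr)\cdot w=n\,{}^rw\,m^{-1}.$$

The bimodule $L=\mathrm{Hom}_K(U,V)$ is equivariant, with ${}^rl=r\circ l\circ r^{-1}$. Take $J$ from Lemma 2 for $R$ and $\Theta$, and put
$$C=L\otimes J,\qquad Z=\mathrm{Ind}_E^{G\times H}C .$$
Here $A$ and $B$ act on the factor $L$, and $R$ acts diagonally.

**The terms of $Z$ have the required form.** Choose $\lambda\in K$ with $\sum_{r\in R/Q}{}^r\lambda=1$. Multiplication by $\lambda$ on $C_i$ commutes with $(N\times M)\Delta Q$, and its relative trace to $E$ is the identity. Since $N\times M$ is a $p'$-group, Higman's criterion shows that $C_i$ is relatively $\Delta Q$-projective. Hence
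$$Z_i\mid\mathrm{Ind}_{\Delta Q}^{G\times H}\mathrm{Res}_{\Delta Q}^EC_i .$$
As $Q$ acts trivially on $U$, this restriction is a direct sum of copies of $V\otimes J_i\preceq V\otimes\Theta$. By $(*)$ it is a permutation module.

**The complex $Z$ is a Rickard equivalence.** The pairing $(l,l')\mapsto\mathrm{Tr}_{K/k}\mathrm{tr}_V(ll')$ identifies $L^*$ equivariantly with $\mathrm{Hom}_K(V,U)$. Composition gives equivariant isomorphisms $L\otimes_BL^*\cong A$ and $L^*\otimes_AL\cong B$. Consequently
$$C\otimes_BC^*\cong A\otimes J\otimes J^*\simeq A,\qquad C^*\otimes_AC\cong B\otimes J^*\otimes J\simeq B\tag{2}$$
as complexes of equivariant bimodules.

It remains to induce (2), by the standard arguments of Marcus [Ma] and Fong, which we spell out. For an equivariant bimodule $W$, let $\widehat W=\bigoplus_{r\in R}Wr$. This is a bimodule over $\widehat A=k[NR]e$ and $\widehat B=k[MR]f$, with
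$$(ar)(ws)(a't)=(a\,{}^rw\,{}^{rs}a')\,rst .$$
Equivalently, $\widehat W=\mathrm{Ind}_E^{NR\times MR}W$. This additive functor preserves tensor products and duals, through the natural bimodule isomorphisms
$$\widehat W\otimes_{\widehat B}\widehat{W'}\cong\widehat{W\otimes_BW'},\qquad wr\otimes w's\mapsto(w\otimes{}^rw')\,rs,$$
$$\widehat{W^*}\cong(\widehat W)^*,\qquad\langle\phi s,wr\rangle=\delta_{sr,1}\,\phi({}^sw).$$
The same holds with $A$ and $B$ interchanged. Thus (2) gives
$$\widehat C\otimes_{\widehat B}(\widehat C)^*\simeq\widehat A,\qquad(\widehat C)^*\otimes_{\widehat A}\widehat C\simeq\widehat B.\tag{3}$$

The $G$-conjugates of $e$ are orthogonal with sum $b$, so $ekGe=\widehat A$ and $kGekG=kGb$. Hence $kGe$ and $ekG$ give inverse Morita equivalences between $kGb$ and $\widehat A$. By Lemma 3(c), $kHf$ and $fkH$ do the same for $kHc$ and $\widehat B$. Since induction is transitive and commutes with duality,
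$$Z\cong kGe\otimes_{\widehat A}\widehat C\otimes_{\widehat B}fkH,\qquad Z^*\cong kHf\otimes_{\widehat B}(\widehat C)^*\otimes_{\widehat A}ekG .$$
Now (3) gives $Z\otimes_{kH}Z^*\simeq kGb$ and $Z^*\otimes_{kG}Z\simeq kHc$. ∎

Under the hypotheses of either Theorem A or Theorem B, Lemma 3(a) and the generation theorem give a syzygy product $\Theta_0$ **for $Q$** such that $V\otimes\Theta_0$ is a permutation module. We deduce $(*)$ in each case.

**Proof of Theorem A.** It suffices to show that $R=Q$. Choose $e$ to be the sum of the $\mathrm{Gal}(F/k)$-conjugates of $\varepsilon$, and let $r\in R$. Then ${}^r\varepsilon={}^\sigma\varepsilon$ for some $\sigma\in\mathrm{Gal}(F/k)$. So $\sigma$ fixes the $G$-orbit sum $\beta$ of $\varepsilon$, and by hypothesis it fixes $\varepsilon$.

Thus $r$ fixes $\varepsilon$. The map $z\mapsto z\varepsilon$ embeds $K$ in $Z(FN\varepsilon)=F\varepsilon$ and commutes with $r$. Hence $r$ acts trivially on $K$, that is, $r\in Q$. ∎

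**Proof of Theorem B, with a splendid Rickard equivalence.** Form $\Theta$ from $\Theta_0$ by replacing each set $Y=Q/T$ with $R/T$. Since $R$ is abelian, the $Q$-set $R/T$ is a disjoint union of $m=|R:Q|$ copies of $Y$. By Lemma 2(a),
$$\mathrm{Res}^R_Q\Omega(R/T)\cong\Omega(Y)\oplus(kY)^{m-1}\preceq\Omega(Y).$$
Hence $\mathrm{Res}^R_Q\Theta\preceq\Theta_0$, and $(*)$ holds. ∎

## 5. Removing the field hypothesis

Let $D_K^\Omega(Q)$ be the subgroup of $D_K(Q)$ generated by the classes $[K\otimes\Omega(Q/T)]$, $T<Q$. Theorem 1 follows from the generation theorem, Proposition 4 and the next lemma. Huang [H] proves an analogous lifting statement for saturated fusion systems by a different argument.

**Lemma 5.** *If $[V]\in D^\Omega_K(Q)$, then $(*)$ holds.*

Let $\mathcal S$ be the group of integer-valued functions on conjugacy classes of subgroups of $Q$. For a $Q$-set $X$, define $\omega_X\in\mathcal S$ by $\omega_X(T)=1$ if $X^T\neq\emptyset$, and $\omega_X(T)=0$ otherwise. We use two published results.

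* There is a surjective homomorphism $\Psi:\mathcal S\to D_K^\Omega(Q)$ that kills constants and sends $\omega_X$ to $[K\otimes\Omega(X)]$ for every nonempty finite $Q$-set $X$ without fixed points [B1]. Its kernel $\Lambda$ is the group of Borel–Smith functions [BoY, Theorem 1.2].
* The group of Borel–Smith functions is generated by the functions $d_W(T)=\dim_{\mathbb R}W^T$, for irreducible real representations $W$ of $Q$ [tD, Theorem III.5.4].

*Proof of Lemma 5.* We first recall why the distinct $d_W$ are linearly independent. Let $\chi_W$ be the average of the Galois conjugates of the character of $W$. Any two of the $\chi_W$ are equal or orthogonal, and $d_W(T)$ is the mean of $\chi_W$ on $T$. The value $\chi_W(x)$ depends only on $\langle x\rangle$. By induction on the order of $x$, any function with this property is determined by its means on cyclic subgroups. This proves independence.

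Thus $\Lambda$ has a $\mathbb Z$-basis permuted by $R$. By Shapiro's lemma, $H^1(R,\Lambda)$ is a direct sum of groups $\mathrm{Hom}(R',\mathbb Z)$ with $R'\le R$, so it vanishes.

Let $R$ act on $D_K(Q)$ through the ring automorphisms $\lambda q\mapsto{}^r\lambda\,{}^rq$ of $KQ$. Then $r$ sends $[K\otimes\Omega(Q/T)]$ to $[K\otimes\Omega(Q/{}^rT)]$, so $\Psi$ is equivariant. The action of $R$ on $V$ from Lemma 3(a) shows that $[V]$ is fixed. Since $H^1(R,\Lambda)=0$, we obtain
$$-[V]=\Psi(\varphi)\quad\text{for some }\varphi\in\mathcal S^R.$$

For $T\le Q$, regard $R/T$ as a $Q$-set. The function $\omega_{R/T}$ takes the value $1$ exactly on the subgroups of $R$-conjugates of $T$. By unitriangularity these functions, with $T$ taken up to $R$-conjugacy, form a basis of $\mathcal S^R$. Since $\omega_{R/Q}$ is constant,
$$[V]+\sum_{T<Q}a_T\,[K\otimes\mathrm{Res}^R_Q\Omega(R/T)]=0$$
for some integers $a_T$. This is $(*)$. ∎
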